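\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\lmax}{\overline{\lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Infinitely many positive normalized solutions of mass-supercritical
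Schr\"odinger equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-\Delta u+\lambda u=u^{p-1}$, with $u\in H^1_0(\Omega)$ and
$\|u\|_{L^2}=m$, in an exterior domain $\Omega\subset\R^N$, for $N\ge3$ and
$2+\frac4N<p<\frac{2N}{N-2}$. If $\partial\Omega$ is Lipschitz, we show that there are
infinitely many positive solutions for every $m>0$, whatever the size and the shape of the
obstacle $\R^N\setminus\Omega$. For $N=3,4$ it is enough that the obstacle has an interior point.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{Pm}\tag{$P_m$}
\begin{cases}
-\Delta u+\lambda u=u^{p-1},\quad u>0 & \text{in }\Omega,\\
\lambda\in\R,\quad u\in S_m:=\{u\in H^1_0(\Omega)\ :\ \|u\|_{L^2}=m\}.
\end{cases}
\end{equation}
Throughout, $N\ge3$, $2+\frac4N<p<\frac{2N}{N-2}$ and $m>0$. The set $\Omega\subset\R^N$ is an
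exterior domain: it is open and connected, and the \emph{obstacle} $K:=\R^N\setminus\Omega$
is nonempty and compact.

\smallskip

A solution of \eqref{Pm} is the profile of a standing wave $\Phi=e^{i\lambda t}u$ of the equation
$i\Phi_t+\Delta\Phi+|\Phi|^{p-2}\Phi=0$, whose flow conserves the $L^2$ norm. Once this norm is
prescribed, $u$ is a critical point on $S_m$ of the energy
\[
I(u):=\frac12\int|\nabla u|^2\,dx-\frac1p\int|u|^p\,dx,
\]
and the frequency $\lambda$ is a Lagrange multiplier.

\smallskip

In the whole space, \eqref{Pm} has exactly one solution up to translations \cite{Kw}. We
denote its energy by $c_m$. Since $p>2+\frac4N$, the energy is unbounded from below on the
constraint, and this solution is a saddle point. The variational theory of such saddle points goes back
to Jeanjean \cite{Je}. It was extended to equations with a potential in \cite{BMRV,MRV}, and
the case of exterior domains was raised as a question in \cite{MRV}.

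In an exterior domain scaling is not available, and compactness can be lost at infinity. When the
frequency is fixed and the mass is free, a positive solution was found by Benci and Cerami \cite{BeCe}
for small obstacles and by Bahri and Lions \cite{BaLi} for arbitrary ones. With prescribed mass,
the range $p<2+\frac4N$ is treated in \cite{LM,ZZ}. In our range, Song and Hajaiej \cite{SH}
showed that outside a ball there are \emph{radial} positive solutions only when the mass is above a
positive threshold. Chang and Li \cite{CL} obtained a solution of small mass when the nonlinearity
carries a decaying weight. For arbitrary masses in a ball, where sign-changing solutions are
needed, see Soave \cite{So}.

The work closest to ours is that of Appolloni and Molle \cite{AM}. Using the monotonicity method of
\cite{BCJS}, they find one solution of \eqref{Pm}, with constrained Morse index at most $N+1$, in a
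smooth exterior domain and under two further hypotheses. The first is that the obstacle is small
in terms of $m$, or that $m$ is large in terms of the obstacle. The second is a Liouville-type condition, which forbids certain
positive solutions of $\Delta u+u^{p-1}=0$ in $H^1_0(\Omega)$. They expect the first
hypothesis to be unnecessary, and they point out that the second may fail for obstacles that are not
star-shaped.

Here we remove both hypotheses, in every dimension, and we obtain infinitely many
solutions. To state the results we need the following notions.

\begin{definition}
Let $u\in H^1_0(\Omega)$ be a positive solution of $-\Delta u+\lambda u=u^{p-1}$, and put
\[
Q_u(\varphi):=\int\big(|\nabla\varphi|^2+(\lambda-(p-1)u^{p-2})\varphi^2\big)\,dx .
\]
The \emph{Morse index} $i(u)$ is the supremum of the dimensions of the subspaces of $H^1_0(\Omega)$
on which $Q_u$ is negative definite. The \emph{constrained Morse index} $\widetilde i(u)$ is defined
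in the same way, using only subspaces that are $L^2$-orthogonal to $u$. Thus
$\widetilde i(u)\le i(u)\le\widetilde i(u)+1$.
\end{definition}

We also set
\[
\alpha:=\frac N2-\frac2{p-2}\in(0,1),\qquad \beta:=\frac1{2\alpha}-\frac1{N-1}.
\]
Note that $\beta>0$, because $2\alpha<2\le N-1$.

\begin{theorem}\label{T1}
Let $\Omega$ be an exterior domain with Lipschitz boundary, and let $m>0$. Then \eqref{Pm} has
infinitely many solutions. More precisely, there are $k_0$ and $C$ such that for every
integer $k\ge k_0$ there is a solution $(\lambda_k,u_k)$ with
\begin{equation}\label{energy}
\big|I(u_k)-(k+1)^{1/\alpha}c_m\big|\le Ce^{-k^\beta/C}
\end{equation}
and
\[
C^{-1}k^{1/\alpha}\le\lambda_k\le Ck^{1/\alpha},\qquad C^{-1}k\le\widetilde i(u_k)\le kN+1 .
\]
\end{theorem}

The number $(k+1)^{1/\alpha}c_m$ is the energy of $k+1$ noninteracting ground states that share
the mass equally. Such bumps have width of order $k^{-1/(2\alpha)}$, while $k$ points on a sphere
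can be placed at mutual distances of order $k^{-1/(N-1)}$. The inequality $\beta>0$ therefore
says that there is room for all of them around any obstacle.

Apart from providing an interior point of $K$, the regularity of $\partial\Omega$ is used only to bound the
frequency from below. Without it, the following holds.

\begin{theorem}\label{T2}
Let $\Omega$ be an exterior domain whose obstacle has an interior point, and let $m>0$. For every large
integer $k$ there are $\lambda_k\in[0,Ck^{1/\alpha}]$ and a positive solution $u_k\in H^1_0(\Omega)$ of
$-\Delta u+\lambda_ku=u^{p-1}$ such that \eqref{energy} holds and
\[
\|u_k\|_{L^2}\le m,\qquad \lambda_k\big(m-\|u_k\|_{L^2}\big)=0 .
\]
If $N\in\{3,4\}$, then $\lambda_k>0$, so that \eqref{Pm} has infinitely many solutions.
\end{theorem}

\begin{remark}
The obstacle has to be thick in some sense. If $K$ has zero capacity, then
$H^1_0(\Omega)=H^1(\R^N)$ and every solution of \eqref{Pm} has energy $c_m$. Two cases are left open
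here: obstacles with positive capacity and empty interior, and the exclusion of $\lambda_k=0$ for
non-Lipschitz obstacles when $N\ge5$.
\end{remark}

\begin{remark}
Our solutions differ from those of \cite{AM}, and we do not claim the index bound $N+1$ for
arbitrary masses. By Lemma \ref{Lindex} below, the index of solutions with a given mass must diverge
when their frequency does.
\end{remark}

The proof has three parts. First, we build a linking at the level of $k+1$ bumps from the cycle
of formal barycenters of order $k$ of a sphere around the obstacle. This cycle comes from Bahri and Coron
\cite{BaCo}, and it was used in unbounded domains in \cite{BaLi}; see also \cite{DM}. In our setting $k$ grows as the bumps
shrink, so we need estimates that are uniform in $k$. They come from a version of the vanishing
lemma of Lions \cite{Li} with the sharp constant and an exponentially small error.

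Second, we work in $\Omega\cap B_n$ and replace the constraint by a penalization, a device used for
normalized solutions in \cite{BES}. Our penalization confines the frequency to a prescribed interval
$[\lmin,\lmax]$. As in Cerami, Devillanova and Solimini \cite{CDS}, one must then show that no bump
escapes as $n\to\infty$. We do so by the reflection method of \cite{GNN}, with a correction that
accounts for the obstacle.

Third, the limit solution has mass $m$ unless its frequency is an endpoint of the interval. The
endpoint $\lmax$ is handled by a bound of the mass in terms of the Morse index, which is a quantitative form of a
phenomenon found by Pierotti and Verzini \cite{PV}. The endpoint $\lmin$ is handled by an a priori estimate, which shows
that solutions with bounded mass and frequency cannot reach our energy levels. This is why no
Liouville-type condition on $\Omega$ is needed.

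\smallskip

Section \ref{S2} contains the notations and the linking. Section \ref{S3} is devoted to compactness,
and Section \ref{S4} to the penalized problem. The a priori estimates and Theorem \ref{T1} are proved in Section
\ref{S5}, and Theorem \ref{T2} is proved in Section \ref{S6}.

\section{Notations, known facts and linking structure}\label{S2}

{\bf Notations}:
{\small
\begin{itemize}
\item $B_r(y)$ is the open ball with center $y$ and radius $r$, $B_r=B_r(0)$, and $\Sp=\partial B_1$.
\item $|u|_q$ is the $L^q$ norm, $\|u\|^2=|\nabla u|_2^2+|u|_2^2$, and $u_\pm=\max\{\pm u,0\}$. Functions in
$H^1_0(\cO)$ are extended by zero outside $\cO$, and $\int=\int_{\R^N}$.
\item $s:=\frac p{p-2}$, so that $s>\frac N2$.
\item $H_q$ denotes singular homology with coefficients in $\mathbb Z_2$.
\item $c$ and $C$ are positive constants whose value may change.
\end{itemize}}

From now on $K$ has an interior point, which is automatic if $\partial\Omega$ is Lipschitz. After a
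translation we may fix $r_0$ and $\rho$ with
\[
\overline B_{r_0}\subset K\subset B_\rho .
\]
For $\lambda>0$ and an open set $\cO$ we consider
\begin{equation}\label{eq}
-\Delta u+\lambda u=u^{p-1}\ \text{ in }\cO,\qquad u\in H^1_0(\cO),\quad u\ge0,
\end{equation}
and the action $E_\lambda(u):=\frac12\int(|\nabla u|^2+\lambda u^2)-\frac1p\int u_+^p$. A solution of \eqref{eq} satisfies
\begin{equation}\label{nehari}
\int(|\nabla u|^2+\lambda u^2)=|u|_p^p,\qquad E_\lambda(u)=\Big(\frac12-\frac1p\Big)|u|_p^p .
\end{equation}
Its extension by zero is a weak subsolution in $\R^N$: test with $\zeta\min\{u/\e,1\}$, where $\zeta\ge0$,
and let $\e\to0$. We shall use the following known facts.

\begin{itemize}
\item[(F1)] (\cite{GNN,Kw}) For $\cO=\R^N$ and $\lambda=1$, the nontrivial solutions of \eqref{eq} are the
translates of a radial function $U$, with $U'(r)<0$ for $r>0$. This function is optimal in the Sobolev inequality,
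which reads $\cS|\phi|_p^2\le\|\phi\|^2$ with $\cS:=|U|_p^{p-2}$.
\item[(F2)] (\cite{EL}) If $\cO$ is a half-space, then \eqref{eq} has only the trivial solution.
\item[(F3)] (\cite[Theorem 4.1]{HL}) If $0\le v\in H^1(B_2)$ and $-\Delta v\le Vv$ in $B_2$, then
$\sup_{B_1}v\le C|v|_{L^2(B_2)}$, where $C$ depends only on $N$, $s$ and a bound for $|V|_{L^s(B_2)}$.
\item[(F4)] (\cite[\S 2]{PQS}, after scaling) Every solution of \eqref{eq} satisfies
$u(x)^{p-2}\le C\big(\lambda+\dist(x,\partial\cO)^{-2}\big)$ in $\cO$, with $C=C(N,p)$.
\end{itemize}

The function $U_\lambda(x):=\lambda^{1/(p-2)}U(\sqrt\lambda\,x)$ solves \eqref{eq} in $\R^N$, and
\[
|U_\lambda|_2^2=\lambda^{-\alpha}|U|_2^2,\qquad E_\lambda(U_\lambda)=\lambda^{1-\alpha}E_1(U),\qquad
\frac d{d\lambda}E_\lambda(U_\lambda)=\frac12|U_\lambda|_2^2 .
\]
Let $\omega_m$ be the frequency with $|U_{\omega_m}|_2=m$, so that $c_m=I(U_{\omega_m})$. By concavity and scaling, for every $j\ge1$,
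\begin{equation}\label{legendre}
\max_{\lambda>0}\Big(jE_\lambda(U_\lambda)-\frac{\lambda m^2}2\Big)=j^{1/\alpha}c_m,
\quad\text{attained at }\lambda=j^{1/\alpha}\omega_m .
\end{equation}
For $\tau>0$ write $\tau*u:=\tau^{N/2}u(\tau\,\cdot)$. If $u\ne0$, the function
\[
I(\tau*u)=\frac{\tau^2}2|\nabla u|_2^2-\frac{\tau^{N(p-2)/2}}p|u|_p^p
\]
has exactly one critical point, which is a positive maximum. For $u=U_{\omega_m}$ this point is $\tau=1$. Hence
$c_m=\max_\tau I(\tau*U_{\omega_m})>0$.

The linking rests on two lemmas. The first says that a function which nowhere concentrates more than
a ground state lies, up to a very small error, below the Nehari manifold.

\begin{lemma}\label{Llions}
There is $C_1=C_1(N,p)$ with the following property. If $\lambda,r>0$ and $u\in H^1(\R^N)$ satisfy
$\int_{B_r(x)}|u|^p\le|U_\lambda|_p^p$ for every $x\in\R^N$, then
\[
\int(|\nabla u|^2+\lambda u^2)\ge\big(1-C_1e^{-r\sqrt\lambda/4}\big)|u|_p^p .
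\]
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. By enlarging $C_1$, we may assume that $r$ is large in terms of $N$ and $p$. Let
$V\ge0$ be nontrivial, bounded and compactly supported, with $|V|_{L^s(B_r(x))}\le\cS$ for all $x$. It suffices to
show that
\[
\mu:=\inf_{\phi}\frac{\|\phi\|^2}{\int V\phi^2}\ge1-C_1e^{-r/4},
\]
since we can then let $V$ increase to $|u|^{p-2}$. Suppose $\mu<1$. The infimum is attained by a
positive continuous $\phi$, which vanishes at infinity and solves $-\Delta\phi+\phi=\mu V\phi$. We may
assume $\phi(0)=\max\phi=1$. Put $f(t):=\int_{B_t}\phi^2$. By (F3), $c\le f(t)\le|B_t|$ for $t\ge2$.

Let $\chi$ be Lipschitz with compact support. Testing with $\chi^2\phi$ and using (F1), we get
\begin{equation}\label{loc}
\|\chi\phi\|^2-\int|\nabla\chi|^2\phi^2=\mu\int V\chi^2\phi^2
\le\frac\mu\cS\,|V|_{L^s(\{\chi\ne0\})}\|\chi\phi\|^2 .
\end{equation}
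The choice $\chi=\min\{1,(t+1-|x|)_+\}$ gives
\begin{equation}\label{loc2}
\frac\mu\cS\,|V|_{L^s(B_{t+1})}\ge1-\frac{f(t+1)-f(t)}{f(t)} .
\end{equation}
Fix $\delta\in(0,1)$ with $1-(1-\delta)^s\le2^{-s}$. Since $f$ grows at most polynomially, there are
$t_0=t_0(N,p)$ and $t\in[2,t_0-1]$ with $f(t+1)\le(1+\delta)f(t)$. By \eqref{loc2},
$|V|_{L^s(B_{t_0})}\ge(1-\delta)\cS$. Therefore $|V|_{L^s(A)}\le\cS/2$, where $A:=B_r\setminus\overline B_{t_0}$.

We now use in \eqref{loc} the Agmon-type weight $\chi=\exp\big(\frac12\dist(x,\R^N\setminus A)\big)-1$. In $A$ we have
$|\nabla\chi|^2\le\frac14(\chi+1)^2\le\frac38\chi^2+\frac34$. As $\phi\le1$, it follows that
\[
\frac12\int\chi^2\phi^2\le\frac38\int\chi^2\phi^2+\frac34|B_r| .
\]
Since $\chi^2\ge ce^{r/2}$ for $\frac r2\le|x|\le\frac r2+1$, we obtain
$f(\frac r2+1)-f(\frac r2)\le Cr^Ne^{-r/2}$. Finally, \eqref{loc2} with $t=\frac r2$ gives
$\mu\ge1-Cr^Ne^{-r/2}$.
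\end{proof}

Let $\Sigma_j$ be the space of probability measures on $\Sp$ supported in at most $j$ points, with the
weak topology. Fix $k\ge2$. For a suitable $c(N)\le\frac1{70}$ and
\[
h:=c(N)\,k^{-1/(N-1)},
\]
we can choose $\theta_1,\dots,\theta_k\in\Sp$ with $|\theta_i-\theta_j|\ge70h$ for $i\ne j$. Put
$\eta(t):=\min\{1,(2-t)_+\}$ and
\[
\chi_i(\theta):=\eta\Big(\frac{|\theta-\theta_i|}{15h}\Big)\quad(1\le i\le k),\qquad
\chi_0:=1-\sum_{i=1}^k\chi_i\ge0 .
\]
Let $\Pi_i$ be the orthogonal projection onto $\theta_i^\perp\cong\R^{N-1}$. For a finite nonnegative
measure $\nu$ on $\Sp$, define
\[
F(\nu):=\Big(\int_\Sp(\chi_i-\chi_0)\,d\nu,\ \int_\Sp\chi_i\,\Pi_i\theta\,d\nu\Big)_{i=1,\dots,k}\in\R^{kN}.
\]

\begin{lemma}\label{Ltop}
\begin{itemize}
\item[(i)] If $\nu\ne0$ and $F(\nu)=0$, then $\supp\nu$ contains $k+1$ points with mutual distances larger than $6h$.
In particular $F\ne0$ on $\Sigma_k$.
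\item[(ii)] There is $[\Sigma_k]\in H_{kN-1}(\Sigma_k)$ such that $F_*[\Sigma_k]\ne0$ in
$H_{kN-1}(\R^{kN}\setminus\{0\})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The numbers $\int\chi_i\,d\nu$, for $0\le i\le k$, are all equal, hence positive. Choose
$\xi_0\in\supp\nu$ with $\chi_0(\xi_0)>0$. Then $|\xi_0-\theta_i|>15h$ for all $i$.

Fix $i\ge1$ and suppose that all points of $\supp\nu\cap\{\chi_i>0\}$ lie within $6h$ of $\xi_0$. Since
$\int\chi_i\Pi_i\theta\,d\nu=0$, this gives $|\Pi_i\xi_0|\le6h$. On the other hand $d:=|\xi_0-\theta_i|\in(15h,36h]$, so
$|\Pi_i\xi_0|=d\sqrt{1-d^2/4}\ge d/2>6h$, a contradiction. Hence there is $\xi_i\in\supp\nu$ with
$|\xi_i-\theta_i|<30h$ and $|\xi_i-\xi_0|>6h$. The points $\xi_0,\dots,\xi_k$ are as required.

(ii) We recall the construction of the classical class $[\Sigma_k]$. A measure in $\Sigma_k$ is determined by its
moments of order at most $2k$. Through these moments, $\Sigma_k\supset\Sigma_{k-1}$ become compact
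semialgebraic sets, so the pair can be triangulated. The set $\Sigma_k\setminus\Sigma_{k-1}$ is a manifold
without boundary of dimension $kN-1$, and $\dim\Sigma_{k-1}\le kN-1-N<kN-2$. Thus every simplex of
dimension $kN-2$ is a face of exactly two simplices of dimension $kN-1$. The sum of the latter is a cycle
modulo $2$. Its class $[\Sigma_k]$ generates the local homology at each point of $\Sigma_k\setminus\Sigma_{k-1}$.

Suppose that $\sigma\in\Sigma_k$ and that $F(\sigma)$ is a positive multiple of $((1,0),\dots,(1,0))$. Each of
the $k$ disjoint sets $\{\chi_i>0\}$, $i\ge1$, then contains an atom of $\sigma$. So each contains exactly one atom $x_i$, and there are no
others. From $\Pi_ix_i=0$ we get $x_i=\theta_i$, and the weights must be equal. Hence
$\sigma=\frac1k\sum\delta_{\theta_i}$. Near this measure,
\[
F\Big(\sum t_i\delta_{x_i}\Big)=(t_i,\ t_i\Pi_ix_i)_{i=1,\dots,k},
\]
so $F/|F|$ is a local homeomorphism there. Therefore $F/|F|$ has degree one modulo $2$.
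\end{proof}

We now fix the quantities attached to the $k$-th linking:
\[
b_k:=(k+1)^{1/\alpha}c_m,\qquad \lambda_*:=(k+1)^{1/\alpha}\omega_m,\qquad A_k:=(k+1)|U_{\lambda_*}|_p^p,\qquad
\e_k:=C_1A_k\,e^{-r_0h\sqrt{\lambda_*}/8}.
\]
Since $A_k\le Ck^{1/\alpha}$ and $h\sqrt{\lambda_*}\ge ck^\beta$, we have $\e_k\le Ce^{-k^\beta/C}$. Hence there
is $k_1\ge2$ such that
\begin{equation}\label{gap}
b_{k-1}+\e_k<b_k-\e_k\qquad\text{for all }k\ge k_1 .
\end{equation}

\begin{proposition}\label{Plink}
Let $k\ge k_1$ and $q:=kN+1$. There are a compact pair $(D,\partial D)$, a class $[D]\in H_q(D,\partial D)$, and
continuous maps $\gamma:D\to S_m$ and $\Psi:H^1_0(\Omega)\to\R^q$ such that:
\begin{itemize}
\item[(a)] the functions in $\gamma(D)$ are nonnegative and supported in a fixed compact subset of $\Omega$;
moreover $I\circ\gamma\le b_k+\e_k$ on $D$, and $I\circ\gamma\le b_{k-1}+\e_k$ on $\partial D$;
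\item[(b)] $E_{\lambda_*}(u)-\frac12\lambda_*m^2\ge b_k-\e_k$ whenever $\Psi(u)=0$;
\item[(c)] $\Psi\circ\gamma\ne0$ on $\partial D$, and $(\Psi\circ\gamma)_*[D]\ne0$ in $H_q(\R^q,\R^q\setminus\{0\})$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The map $\Psi$, and proof of (b).}
For $u\in H^1_0(\Omega)$ and $\theta\in\Sp$, put
\[
g_u(\theta):=\int\eta\Big(\frac1h\Big|\theta-\frac x{|x|}\Big|\Big)u_+^p(x)\,dx,\qquad
\nu_u:=\Big(g_u-\frac{|u_+|_p^p}{k+1}\Big)_+d\theta .
\]
The map $\Psi(u):=\big(F(\nu_u),\,|u_+|_p^p-A_k\big)$ is continuous.

Let $\Psi(u)=0$. We claim that $\nu_u=0$. Otherwise, by Lemma \ref{Ltop}(i), there are $k+1$ points with mutual distances
larger than $6h$ in the closure of the set $\{g_u>A_k/(k+1)\}$, and hence in the set itself. The corresponding
cut-off functions have disjoint supports. So the values of $g_u$ at these points add up to at most $A_k$, which is a contradiction.

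Thus $g_u\le|U_{\lambda_*}|_p^p$ on $\Sp$. The map $x\mapsto x/|x|$ is $\frac1{r_0}$-Lipschitz on $\Omega$. Hence,
for every ball $B$ of radius $r_0h/2$ and every $y\in B\cap\Omega$,
\[
\int_Bu_+^p\le g_u(y/|y|)\le|U_{\lambda_*}|_p^p .
\]
Lemma \ref{Llions} and \eqref{nehari} give
\[
E_{\lambda_*}(u)\ge E_{\lambda_*}(u_+)\ge\Big(\frac12-\frac1p\Big)A_k-\e_k=(k+1)E_{\lambda_*}(U_{\lambda_*})-\e_k ,
\]
and (b) follows from \eqref{legendre}.

\smallskip\noindent
\textbf{Step 2.} \emph{The map $\gamma$, and proof of (a).}
By density there is a nonnegative $\varphi\in C_c^\infty(\R^N)$ with $|\varphi|_2=m$ and
$\max_\tau I(\tau*\varphi)\le c_m+(k+1)^{-1/\alpha}\e_k$. Let $R>0$. For
$\sigma=\sum t_i\delta_{x_i}\in\Sigma_{k+1}$ and $\tau>0$, define
\[
w[\sigma,\tau]:=\Big(\sum_it_i\,(\tau*\varphi)^2(\cdot-Rx_i)\Big)^{1/2}.
\]
This is the Euclidean norm of a vector-valued function that depends continuously in $H^1$ on $(t_i,x_i,\tau)$. Hence
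$w$ is continuous from $\Sigma_{k+1}\times(0,\infty)$ to $H^1(\R^N)$. If $\sigma\in\Sigma_j$, the Cauchy--Schwarz
inequality and the convexity of $t\mapsto t^{p/2}$ show that $w=w[\sigma,\tau]$ satisfies
\begin{equation}\label{west}
|w|_2=m,\qquad|\nabla w|_2\le|\nabla(\tau*\varphi)|_2,\qquad
j^{1-p/2}|\tau*\varphi|_p^p\le|w|_p^p\le|\tau*\varphi|_p^p .
\end{equation}
Since $\frac N2(p-2)-2=\alpha(p-2)$, it follows that
\begin{equation}\label{upper}
I(w[\sigma,\tau])\le j^{1/\alpha}I\big((j^{-1/(2\alpha)}\tau)*\varphi\big)\le j^{1/\alpha}c_m+\e_k
\qquad(\sigma\in\Sigma_j,\ j\le k+1).
\end{equation}
By \eqref{west} there are $\tau_0<\tau_1$, independent of $R$, such that for all $\sigma\in\Sigma_{k+1}$
\begin{equation}\label{ends}
I(w[\sigma,\tau_0])\le c_m,\quad I(w[\sigma,\tau_1])\le c_m,\quad
|w[\sigma,\tau_0]|_p^p<A_k<|w[\sigma,\tau_1]|_p^p .
\end{equation}
Now take $R$ so large that, for all $\theta\in\Sp$ and $\tau\in[\tau_0,\tau_1]$,
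\begin{equation}\label{cones}
\supp\,(\tau*\varphi)(\cdot-R\theta)\subset\Big\{x\ :\ |x|>2\rho,\ \Big|\frac x{|x|}-\theta\Big|<h\Big\}.
\end{equation}
Let $\cC=(\Sigma_k\times[0,1])/(\Sigma_k\times\{1\})$ be the cone with base $\Sigma_k$, and put
\[
D:=\cC\times[\tau_0,\tau_1],\qquad
\partial D:=\big(\Sigma_k\times[\tau_0,\tau_1]\big)\cup\big(\cC\times\{\tau_0,\tau_1\}\big),
\]
\[
\gamma(\sigma,t,\tau):=w\big[(1-t)\sigma+t\delta_{\theta_1},\tau\big].
\]
Then (a) follows from \eqref{upper}, \eqref{ends} and \eqref{cones}.

\smallskip\noindent
\textbf{Step 3.} \emph{Proof of (c).}
Let $[D]$ be the product of the cone over $[\Sigma_k]$ with the fundamental class of the interval. Define
\[
\Psi_0(\sigma,t,\tau):=\big((1-t)F(\sigma),\ 2\tau-\tau_0-\tau_1\big).
\]
By Lemma \ref{Ltop}(ii), the exact sequence of $(\cC,\Sigma_k)$ and the K\"unneth formula, $(\Psi_0)_*[D]\ne0$. It
remains to check that the linear homotopy between $\Psi_0$ and $\Psi\circ\gamma$ does not vanish on $\partial D$.

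On $\cC\times\{\tau_0,\tau_1\}$, the last components of the two maps are nonzero and have the same sign, by \eqref{ends}. Next let
$\sigma\in\Sigma_k$ and $w=w[\sigma,\tau]$. By \eqref{cones}, $g_w(x_i)\ge|w|_p^p/k$ for at least one atom
$x_i$ of $\sigma$, and $g_w$ vanishes at distance larger than $3h$ from the atoms. Hence every convex combination of
$\nu_w$ and $\sigma$ is a nonzero measure supported in $k$ closed balls of radius $3h$. By Lemma
\ref{Ltop}(i), $F$ does not vanish at such a measure. Since $F$ is linear, the proof is complete.
\end{proof}

\section{Compactness of solutions on expanding domains}\label{S3}

\begin{proposition}\label{Pcomp}
Let $R_n\to\infty$ and $\lambda_n\to\lambda>0$, and let $u_n$ solve \eqref{eq} in $\Omega\cap B_{R_n}$ with
frequency $\lambda_n$. Assume that $(u_n)_n$ is bounded in $H^1$ and that
\begin{equation}\label{above}
\liminf_{n\to\infty}E_{\lambda_n}(u_n)>2E_\lambda(U_\lambda).
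\end{equation}
Then a subsequence of $(u_n)_n$ converges strongly in $H^1_0(\Omega)$.
\end{proposition}

\begin{proof}
After a fixed dilation we may assume $\lambda=1$. We pass to subsequences freely, and $n$ is always large.

\smallskip\noindent
\textbf{Step 1.} \emph{Splitting.} This step is standard; compare \cite{BeCe}.
The weak limit $u$ of $(u_n)_n$ solves \eqref{eq} in $\Omega$, so either $u=0$ or $u>0$. By (F3),
$\sup_{B_1(x)}u_n\le C|u_n|_{L^2(B_2(x))}$ for all $x$ and $n$.

Suppose that $|y_n|\to\infty$ and $u_n(y_n)\ge c$. Then $u_n(\cdot+y_n)$ has a nonzero weak limit, which solves \eqref{eq} in $\R^N$
or in a half-space. By (F2) the first case occurs, that is, $R_n-|y_n|\to\infty$. By (F1), after a bounded shift of $y_n$ we have
$u_n(\cdot+y_n)\to U$ in $C^2_{\rm loc}$.

Each such profile carries the mass $|U|_2^2$, so there are only finitely many of them at diverging distances from each other. We thus find $l\ge0$ and points
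$y_n^0:=0,y_n^1,\dots,y_n^l$ such that $|y_n^i-y_n^j|\to\infty$ for $i\ne j$,
\[
u_n(\cdot+y_n^j)\to U\ \text{ in }C^2_{\rm loc},\qquad R_n-|y_n^j|\to\infty\qquad(1\le j\le l),
\]
and
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\ \sup\big\{u_n(x)\ :\ \min_j|x-y_n^j|\ge A\big\}=0 .
\]
The function $e^{-\kappa|x|}$ is a supersolution of $-\Delta+\kappa^2$. By comparison, for every $\kappa\in(0,1)$,
\begin{equation}\label{decay}
u_n(x)\le C_\kappa\sum_{j=0}^le^{-\kappa|x-y_n^j|}\qquad\text{in }\R^N .
\end{equation}
If $l=0$, then $u_n\to u$ in $L^2\cap L^p$, and hence in $H^1$ by \eqref{nehari}.

We assume $l\ge1$ and seek a contradiction. By \eqref{decay}, $|u_n|_p^p\to|u|_p^p+l|U|_p^p$. So \eqref{above} implies that $u>0$ or $l\ge3$.
We call an index $j$ \emph{active} if $j\ge1$, or if $j=0$ and $u>0$.

\smallskip\noindent
\textbf{Step 2.} \emph{Choice of an outermost bump.}
Let $T_n:=\max_j|y_n^j|$ and $\bar y^j:=\lim y_n^j/T_n\in\overline B_1$. There are two distinct active indices $j_1,j_2$ with
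\[
|\bar y^{j_1}|=1,\qquad d:=|\bar y^{j_1}-\bar y^{j_2}|<2 .
\]
Indeed, pick $j_1$ with $|\bar y^{j_1}|=1$. If $u>0$, take $j_2=0$. If $u=0$, then $l\ge3$. In this case either some other
$j\ge1$ has $\bar y^j\ne-\bar y^{j_1}$, and we take $j_2=j$; or two of the $\bar y^j$ equal $-\bar y^{j_1}$, and we use these two indices instead.

Write $\bar y:=\bar y^{j_1}$. Fix $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
(1+2\delta)\,d<2(1-\delta)^2,
\end{equation}
and put $\kappa:=1-\delta$. Choose a unit vector $e$ so close to $\bar y$ that $e\cdot\bar y>1-\delta$, and that
$e\cdot\bar y>e\cdot\bar y^j$ whenever $\bar y^j\ne\bar y$. We also require that $e$ is not orthogonal to any of the finitely many
limits of $(y_n^i-y_n^j)/|y_n^i-y_n^j|$. Then one of the sequences, which we call $y_n$, satisfies
\begin{equation}\label{extreme}
e\cdot(y_n-y_n^j)\to+\infty\quad\text{for all the other sequences }y_n^j .
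\end{equation}
Necessarily $y_n/T_n\to\bar y$. One of $j_1,j_2$ is an active index $j_*$ such that $y_n^{j_*}$ is not the sequence $y_n$ and
\begin{equation}\label{neighbour}
|y_n-y_n^{j_*}|\le(d+o(1))T_n .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{Choice of a hyperplane.}
Let $t_n:=e\cdot y_n$. For $|t-t_n|\le1$, set
\[
H_t:=\{x\cdot e<t\},\qquad x^t:=x+2(t-x\cdot e)e,\qquad u_n^t(x):=u_n(x^t),\qquad w_t:=u_n-u_n^t .
\]
By \eqref{decay} and \eqref{extreme},
\begin{equation}\label{refl}
u_n^t(x)\le Ce^{-\kappa|x-y_n|}+o(1)\qquad\text{uniformly for }x\in H_t\text{ and }|t-t_n|\le1 .
\end{equation}
Hence we can fix $A>2$ such that
\begin{equation}\label{small}
(p-1)(u_n^t)^{p-2}\le\lambda_n-\kappa^2\qquad\text{in }H_t\setminus B_A(y_n).
\end{equation}
Put $G_t:=H_t\cap B_A(y_n)$ and
\[
q_n(t):=\inf_{x\in G_t}\frac{w_t(x)}{t-x\cdot e}
=\min_{x\in\overline{G_t}}\Big(-2\int_0^1\partial_eu_n\big(x+2r(t-x\cdot e)e\big)\,dr\Big).
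\]
The function $q_n$ is continuous. Since $u_n(\cdot+y_n)\to U$ in $C^1_{\rm loc}$ and $U'<0$, we have
$q_n(t_n-1)<0<q_n(t_n+1)$. From now on $t\in(t_n-1,t_n+1)$ is a point, depending on $n$, with
\begin{equation}\label{zero}
q_n(t)=0 .
\end{equation}
In particular $w_t\ge0$ in $G_t$. We shall contradict \eqref{zero}.

\smallskip\noindent
\textbf{Step 4.} \emph{The effect of the obstacle.}
Let $\cO_n:=(H_t\cap B_{R_n})\setminus\overline B_\rho$. In $\cO_n$ the function $u_n$ is a solution and $u_n^t$ is a
subsolution. By \eqref{small}, and because $w_t\ge0$ in $G_t$,
\[
(-\Delta+\lambda_n)w_t\ge-(p-1)(u_n^t)^{p-2}(w_t)_-\ge-(\lambda_n-\kappa^2)(w_t)_-\qquad\text{in }\cO_n .
\]
Since $t>0$, we have $|x^t|>|x|$ in $H_t$. Thus $w_t=0$ on $\partial(H_t\cap B_{R_n})$. On $\partial B_\rho$, \eqref{decay} gives
$w_t\ge-a_n$, where $a_n:=Ce^{-\kappa(2t_n-T_n)}$.

Let $\Gamma$ be the fundamental solution of $-\Delta+\kappa^2$. It is positive and radially decreasing, and
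$|\nabla\Gamma(x)|\le Ce^{-\kappa|x|}$ for $|x|\ge1$. Define
\[
\psi(x):=\frac{2a_n}{\Gamma(\rho e)}\big(\Gamma(x)-\Gamma(x^t)\big),\qquad W:=w_t+\psi .
\]
Then $\psi\ge0$ in $\cO_n$ and $\psi\ge a_n$ on $\partial B_\rho$, so $W\ge0$ on $\partial\cO_n$. Since $(w_t)_-\le\psi+W_-$,
\[
(-\Delta+\lambda_n)W\ge(\lambda_n-\kappa^2)\big(\psi-(w_t)_-\big)\ge-(\lambda_n-\kappa^2)W_-\qquad\text{in }\cO_n .
\]
Testing with $W_-$ gives $\int_{\cO_n}(|\nabla W_-|^2+\kappa^2W_-^2)\le0$. Therefore
\begin{equation}\label{super}
W\ge0,\qquad(-\Delta+\lambda_n)W\ge0\qquad\text{in }\cO_n .
\end{equation}
Moreover $|y_n|=(1+o(1))T_n$ and $t_n\ge(1-\delta)T_n$. So the mean value theorem gives
\begin{equation}\label{psi}
\psi(x)\le Ca_ne^{-\kappa|y_n|}(t-x\cdot e)\le e^{-2(1-\delta)^2T_n+o(T_n)}(t-x\cdot e)\qquad\text{in }G_t .
\end{equation}

\smallskip\noindent
\textbf{Step 5.} \emph{The effect of the neighbouring bump.}
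Fix $r_1$ such that $e^{-(1+\delta)|x|}$ is a subsolution of $-\Delta+\lambda_n$ for $|x|\ge r_1$. Then fix
$\ell>r_1$ so large that
\[
e^{-(1+\delta)\ell}-e^{-2(1+\delta)\ell}\ge e^{-(1+2\delta)(\ell-r_1)} .
\]
Write $M(x):=\inf_{B_{r_1}(x)}W$. If $B_{2\ell}(x)\subset\cO_n$, then \eqref{super} and comparison in
$B_{2\ell}(x)\setminus B_{r_1}(x)$ give $W\ge M(x)\big(e^{-(1+\delta)|\cdot-x|}-e^{-2(1+\delta)\ell}\big)$ in $B_{2\ell}(x)$. Hence
\begin{equation}\label{chain}
M(x')\ge e^{-(1+2\delta)(\ell-r_1)}M(x)\qquad\text{if }|x'-x|\le\ell-r_1 .
\end{equation}

If $j_*\ge1$, let $z_n:=y_n^{j_*}$. If $j_*=0$, let $z_n$ be a fixed point with $|z_n|=\rho+3\ell$. Since $j_*$ is active,
$u_n\ge c$ on $B_{r_1}(z_n)$. Since $u_n^t\to0$ there by \eqref{refl}, we get $M(z_n)\ge c$.

Let $\hat y_n$ be the projection of $y_n$ onto $\partial H_t$, and put $y_n':=\hat y_n-3\ell e$. The balls of radius $3\ell$ around $z_n$ and $y_n'$ lie
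in the convex set $H_t\cap B_{R_n}$. The same is then true for all points of the segment joining $z_n$ to $y_n'$. Replace the part of this segment
inside $B_{\rho+3\ell}$, if any, by an arc on $\partial B_{\rho+3\ell}$. We obtain a curve in $\cO_n$ at distance at least $3\ell$ from
$\partial\cO_n$. By \eqref{neighbour}, its length is at most $(d+o(1))T_n$. Iterating \eqref{chain} along this curve yields
\[
M(y_n')\ge e^{-(1+2\delta)dT_n-o(T_n)} .
\]
Finally, consider the set $(H_t\cap B_{A+6\ell}(\hat y_n))\setminus\overline B_{r_1}(y_n')$. It is contained in $\cO_n$, and up to
translation it does not depend on $n$. Compare $W$ there with $M(y_n')\zeta$, where $(-\Delta+2)\zeta=0$, $\zeta=1$ on
$\partial B_{r_1}(y_n')$, and $\zeta=0$ on the rest of the boundary. By Hopf's lemma,
\[
W(x)\ge c\,M(y_n')(t-x\cdot e)\qquad\text{in }G_t .
\]
Together with \eqref{psi} and \eqref{delta}, this gives
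\[
q_n(t)\ge e^{-(1+2\delta)dT_n-o(T_n)}-e^{-2(1-\delta)^2T_n+o(T_n)}>0,
\]
which contradicts \eqref{zero}.
\end{proof}

\section{Solving the penalized problem}\label{S4}

We use the following classical estimate for the Morse index of homological min-max points, due to Lazer and Solimini
\cite{LS} and Viterbo \cite{Vi}; see also \cite[Chapter 10]{Gh}.

\begin{itemize}
\item[(F5)] Let $f$ be a $C^2$ functional on a Hilbert space. Assume that $f$ satisfies the Palais--Smale condition and that $f''$ is
Fredholm at every critical point. Let $a<b$ and $z\in H_q(\{f\le b\},\{f\le a\})$. Let $\bar c$ be the infimum of the
$t\in[a,b]$ such that $z$ is represented by a relative cycle in $\{f\le t\}$. If $\bar c>a$, then $f$ has a critical point
at level $\bar c$ with Morse index at most $q$.
\end{itemize}

\begin{proposition}\label{Ppen}
Let $k\ge k_1$ and $0<\lmin<\lambda_*<\lmax$. There are $\lambda\in[\lmin,\lmax]$ and a positive solution $u$ of
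\eqref{eq} in $\Omega$ such that
\begin{itemize}
\item[(i)] $\big|E_\lambda(u)-\frac12\lambda m^2-b_k\big|\le\e_k$;
\item[(ii)] $\lambda=\lmin$ if $|u|_2<m$, and $\lambda=\lmax$ if $|u|_2>m$;
\item[(iii)] $\widetilde i(u)\le kN+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a convex $P_n\in C^2(\R)$ with $P_n(m^2)=0$, $P_n'(m^2)=\lambda_*$, and
\[
P_n'=\lmin\ \text{ on }\big(-\infty,m^2-\tfrac1n\big],\qquad P_n'=\lmax\ \text{ on }\big[m^2+\tfrac1n,\infty\big).
\]
On $H^1_0(\Omega_n)$, where $\Omega_n:=\Omega\cap B_n$, consider the $C^2$ functional
\[
J_n(u):=\frac12|\nabla u|_2^2-\frac1p|u_+|_p^p+\frac12P_n(|u|_2^2).
\]
It coincides with $I$ at the nonnegative functions of mass $m$. By convexity,
\begin{equation}\label{convex}
J_n\ge E_{\lambda_*}-\tfrac12\lambda_*m^2 .
\end{equation}
We also have $\big|P_n(t)-P_n'(t)(t-m^2)\big|=\big|\int_{m^2}^t(P_n'(r)-P_n'(t))\,dr\big|\le\lmax/n$. Hence, for every $u$ and for
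$\lambda=P_n'(|u|_2^2)$,
\begin{equation}\label{JE}
J_n'(u)=E_\lambda'(u),\qquad\big|J_n(u)-E_\lambda(u)+\tfrac12\lambda m^2\big|\le\frac\lmax{2n}.
\end{equation}
It follows that
\begin{equation}\label{AR}
J_n(u)-\frac1pJ_n'(u)u\ge\Big(\frac12-\frac1p\Big)\int(|\nabla u|^2+\lmin u^2)-\frac\lmax2(m^2+1).
\end{equation}
Since $\Omega_n$ is bounded and $p$ is subcritical, \eqref{AR} implies the Palais--Smale condition, and $J_n''$ is a compact
perturbation of an isomorphism.

Let $a:=b_{k-1}+\e_k$ and $b:=b_k+\e_k$. By Proposition \ref{Plink}(a), for large $n$ the map $\gamma$ sends $(D,\partial D)$ into
$(\{J_n\le b\},\{J_n\le a\})$. Put $z:=\gamma_*[D]$. By Proposition \ref{Plink}(b), \eqref{convex} and \eqref{gap}, we have
$J_n\ge b_k-\e_k>a$ on $\Psi^{-1}(0)$. Thus $\Psi_*z$ is defined in $H_q(\R^q,\R^q\setminus\{0\})$, and it is nonzero by Proposition
\ref{Plink}(c). Every relative cycle representing $z$ must therefore meet $\Psi^{-1}(0)$. By (F5), $J_n$ has a critical point $u_n$
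with Morse index at most $kN+1$ and
\[
|J_n(u_n)-b_k|\le\e_k .
\]
Testing with $(u_n)_-$ shows that $u_n\ge0$. So $u_n$ solves \eqref{eq} in $\Omega_n$ with frequency
$\mu_n:=P_n'(|u_n|_2^2)\in[\lmin,\lmax]$. By \eqref{AR}, $(u_n)_n$ is bounded in $H^1$. We may assume that $\mu_n\to\lambda$.
By \eqref{JE}, \eqref{gap}, \eqref{legendre} and $k\ge2$,
\[
\liminf_{n\to\infty}E_{\mu_n}(u_n)\ge b_k-\e_k+\tfrac12\lambda m^2>2^{1/\alpha}c_m+\tfrac12\lambda m^2\ge2E_\lambda(U_\lambda).
\]
By Proposition \ref{Pcomp}, a subsequence converges in $H^1_0(\Omega)$ to a solution $u\ne0$ of \eqref{eq}. It is positive, by the strong
maximum principle. Now (i) follows from \eqref{JE}, and (ii) follows from the form of $P_n'$.

For (iii), note that $J_n''(u_n)[\varphi,\varphi]=Q_{u_n}(\varphi)$ whenever $\int u_n\varphi=0$. Suppose that $Q_u$ is negative definite on
a subspace of dimension $kN+2$ which is $L^2$-orthogonal to $u$. Approximate a basis of this subspace by elements of $H^1_0(\Omega_n)$, and subtract from each of them its
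$L^2$-projection onto $u_n$. Since $u_n\to u$ strongly, the resulting functions still converge to the basis. For large $n$ they span a subspace of
dimension $kN+2$ on which $J_n''(u_n)$ is negative definite. This is a contradiction.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{T1}}\label{S5}

The first estimate needs no regularity of the domain. Its starting point is the usual test of stability
with multiples of the solution, as in \cite{Fa}.

\begin{lemma}\label{Lindex}
There is $C_2=C_2(N,p)$ such that every positive solution of \eqref{eq} in $\Omega$ satisfies
\[
|u|_2^2\le C_2\,i(u)\,\lambda^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be bounded and Lipschitz. Testing the equation with $\chi^2u$ gives
\begin{equation}\label{ims}
\int\big(|\nabla(\chi u)|^2+\lambda\chi^2u^2\big)=\int\chi^2u^p+\int|\nabla\chi|^2u^2 .
\end{equation}
Hence $Q_u(\chi u)=\int|\nabla\chi|^2u^2-(p-2)\int\chi^2u^p$.

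For $x\in\Omega$ and $r>0$, take $\chi=\chi_{x,r}:=(1-|\cdot-x|/r)_+^s$. Then $|\nabla\chi|^2=s^2r^{-2}\chi^{4/p}$. If $Q_u(\chi u)\ge0$,
H\"older's inequality yields $\int\chi^2u^p\le Cr^{N-2s}$. In that case the subsolution $v(y):=r^{2/(p-2)}u(x+ry)$ satisfies
$\int_{B_{1/2}}v^p\le C$. By (F3), $u(x)^{p-2}\le C_0r^{-2}$ with $C_0=C_0(N,p)$.

For $\tau>0$, let $Z_\tau:=\{x\in\Omega:u^{p-2}(x)>\tau\}$ and $r_\tau:=(C_0/\tau)^{1/2}$. We have shown that
$Q_u(\chi_{x,r_\tau}u)<0$ for every $x\in Z_\tau$. Functions with disjoint supports are orthogonal for $Q_u$. So a subset of $Z_\tau$ whose
points are at mutual distances at least $2r_\tau$ has at most $i(u)$ elements. Hence $Z_\tau$ is covered by $i(u)$ balls of
radius $2r_\tau$, and $|Z_\tau|\le C\,i(u)\tau^{-N/2}$. Since $\alpha>0$,
\[
\int_{Z_{\lambda/2}}u^2\le\sum_{j\ge0}(2^j\lambda)^{\frac2{p-2}}|Z_{2^{j-1}\lambda}|
\le C\,i(u)\sum_{j\ge0}(2^j\lambda)^{-\alpha}\le C\,i(u)\lambda^{-\alpha}.
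\]
The set $Z_{\lambda/2}$ is nonempty by \eqref{nehari}. Take $\chi:=\min\{1,\dist(\cdot,Z_{\lambda/2})/r_{\lambda/2}\}$ in \eqref{ims}.
Since $\chi^2u^p\le\frac\lambda2\chi^2u^2$ and $|\nabla\chi|^2\le C\lambda$, we get $\int\chi^2u^2\le C\int_{\{\chi<1\}}u^2$. The set
$\{\chi<1\}$ is covered by $i(u)$ balls of radius $3r_{\lambda/2}$. Therefore
\[
|u|_2^2\le C\int_{\{\chi<1\}}u^2\le C\int_{Z_{\lambda/2}}u^2+C\lambda^{\frac2{p-2}}\,\big|\{\chi<1\}\big|
\le C\,i(u)\lambda^{-\alpha}.\qedhere
\]
\end{proof}

The second estimate uses the Rellich--Ne\v cas identity, which in smooth domains is just the divergence theorem.

\begin{itemize}
\item[(F6)] Let $\cO$ be a bounded Lipschitz domain with outer normal $\bn$, and let $v\in H^1_0(\cO)$ with $\Delta v\in L^2(\cO)$.
Then the normal derivative $\partial_\bn v$, defined by Green's formula, belongs to $L^2(\partial\cO)$. Moreover, for every smooth
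vector field $X$,
\[
\int_{\partial\cO}(X\cdot\bn)(\partial_\bn v)^2
=\int_\cO\big(2\,\Delta v\,X\cdot\nabla v+2\,DX\nabla v\cdot\nabla v-\dive X\,|\nabla v|^2\big).
\]
\end{itemize}
See \cite[Chapter 5]{Ne} and \cite[Theorem 4.24]{Mc}. The density theorem that extends the identity from smooth functions to such $v$ is in
\cite{CD} and \cite[Appendix A]{MS}.

\begin{lemma}\label{Llip}
Let $\partial\Omega$ be Lipschitz. There is $C_3=C_3(\Omega,p)$ such that every positive solution of \eqref{eq} in $\Omega$ with
$\lambda\ge1$ satisfies
\[
|u|_p^p\le C_3\,\lambda\,|u|_2^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The boundary flux.}
By (F3), $u$ is bounded, so $\Delta u\in L^2(\Omega)$. Using the local graph representations of $\partial\Omega$ and a partition of unity, choose
$X\in C_c^\infty(\R^N;\R^N)$ with $X\cdot\bn\ge1$ a.e.\ on $\partial\Omega$. Apply (F6) to $u$ multiplied by a cut-off function that equals $1$ near
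$K\cup\supp X$. Since
\[
\int_\Omega\Delta u\,X\cdot\nabla u=-\int\dive X\,\Big(\frac\lambda2u^2-\frac1pu^p\Big),
\]
we deduce from \eqref{nehari} that
\begin{equation}\label{flux}
\int_{\partial\Omega}(\partial_\bn u)^2\le C|u|_p^p .
\end{equation}

\smallskip\noindent
\textbf{Step 2.} \emph{The flux controls $u$ near the boundary.}
Write $d(x):=\dist(x,\partial\Omega)$. As $\partial\Omega$ is Lipschitz, there are $r_*,\vartheta\in(0,1)$ such that, for all
$y\in\partial\Omega$ and $r\le r_*$, the set $K\cap B_r(y)$ contains a ball of radius $\vartheta r$. Fix $\zeta\in C^2_c(\R^N)$ with
$\zeta(x)=(4-|x|)_+^b$ for $|x|\ge\vartheta$. If $b$ is large, then
\[
\Delta\zeta-\zeta\ge0\ \text{ for }|x|\ge\vartheta,\qquad\Delta\zeta-\zeta\ge1\ \text{ for }\vartheta\le|x|\le3 .
\]
Let $x\in\Omega$ with $d:=d(x)\le r_*\lambda^{-1/2}$. Choose $z$ with $B_{\vartheta d}(z)\subset K$ and $|z-x|\le2d$, and put
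$\zeta_d:=\zeta((\cdot-z)/d)$. Since $\lambda d^2\le1$, Green's formula gives
\[
-\int_{\partial\Omega}\zeta_d\,\partial_\bn u=\int_\Omega u(\Delta\zeta_d-\lambda\zeta_d)+\int_\Omega u^{p-1}\zeta_d
\ge d^{-2}\int_{B_{d/2}(x)}u .
\]
By (F4), $|\lambda-u^{p-2}|\le Cd^{-2}$ in $B_{d/2}(x)$. So the Harnack inequality gives $u(x)\le Cd^{-N}\int_{B_{d/2}(x)}u$. The
set $\partial\Omega\cap B_{6d}(x)$ has area at most $Cd^{N-1}$. By the Cauchy--Schwarz inequality,
\[
\frac{u(x)^2}{d(x)^2}\le C\,d(x)^{1-N}\int_{\partial\Omega\cap B_{6d(x)}(x)}(\partial_\bn u)^2 .
\]
We integrate this over $\{x\in\Omega:d(x)\le T\}$, where $T\le r_*\lambda^{-1/2}$. If $y\in\partial\Omega\cap B_{6d(x)}(x)$, then $|x-y|<6T$ and
$d(x)^{1-N}\le C|x-y|^{1-N}$. Hence Fubini's theorem and \eqref{flux} give
\[
\int_{\Omega\cap\{d\le T\}}\frac{u^2}{d^2}\le CT\int_{\partial\Omega}(\partial_\bn u)^2\le CT|u|_p^p .
\]

\smallskip\noindent
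\textbf{Step 3.} \emph{Conclusion.}
By (F4) and Step 2,
\[
|u|_p^p\le C\int_\Omega(\lambda+d^{-2})u^2\le C(\lambda+T^{-2})|u|_2^2+CT|u|_p^p .
\]
Take $T=T_0\lambda^{-1/2}$, with $T_0\le r_*$ so small that $CT_0\le\frac12$. The last term is then absorbed, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\Lambda>2^{1/\alpha}\omega_m$ such that $C_2(N+2)\Lambda^{-\alpha}\le m^2$. Let $k\ge k_1$ be so large that $\lambda_*>1$. We apply
Proposition \ref{Ppen} with
\[
\lmin=1,\qquad\lmax=\Lambda k^{1/\alpha}>\lambda_* ,
\]
and we call $(\lambda_k,u_k)$ the resulting solution.

\smallskip\noindent
\textbf{Step 1.} \emph{$|u_k|_2\le m$.}
Otherwise $\lambda_k=\lmax$. Since $i(u_k)\le kN+2\le(N+2)k$, Lemma \ref{Lindex} then gives
$|u_k|_2^2\le C_2(N+2)\Lambda^{-\alpha}\le m^2$, a contradiction.

\smallskip\noindent
\textbf{Step 2.} \emph{$|u_k|_2=m$ for large $k$.}
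By \eqref{gap}, Proposition \ref{Ppen}(i), \eqref{nehari}, Lemma \ref{Llip} and Step 1,
\[
k^{1/\alpha}c_m\le E_{\lambda_k}(u_k)\le|u_k|_p^p\le C_3\lambda_km^2 .
\]
Thus $\lambda_k\ge ck^{1/\alpha}$, which is larger than $\lmin$ when $k$ is large. By Proposition \ref{Ppen}(ii), $|u_k|_2=m$.

\smallskip\noindent
\textbf{Step 3.} \emph{The estimates.}
Now $I(u_k)=E_{\lambda_k}(u_k)-\frac12\lambda_km^2$, so \eqref{energy} follows from Proposition \ref{Ppen}(i). The bounds on $\lambda_k$
and the upper bound on $\widetilde i(u_k)$ have already been proved. Finally, Lemma \ref{Lindex} gives
$\widetilde i(u_k)+1\ge i(u_k)\ge m^2\lambda_k^\alpha/C_2\ge ck$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

Fix $k\ge k_1$, and let $\lmax=\Lambda k^{1/\alpha}$ be as in the previous proof. For large $n$, Proposition \ref{Ppen} with $\lmin=\frac1n$
gives a positive solution $v_n$ with frequency $\mu_n\in[\frac1n,\lmax]$. Step 1 above did not use the regularity of $\partial\Omega$, so
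$|v_n|_2\le m$. If $|v_n|_2=m$ for some $n$, we take $(\lambda_k,u_k):=(\mu_n,v_n)$. Then all the claims hold, with $\lambda_k>0$.

Suppose instead that $|v_n|_2<m$ for all large $n$. Then $\mu_n=\frac1n$. By Proposition \ref{Ppen}(i) and \eqref{nehari}, $(v_n)_n$ is
bounded in $H^1_0(\Omega)$. Along a subsequence, it converges weakly to a nonnegative solution $v$ of $-\Delta v=v^{p-1}$ with $|v|_2\le m$.
By (F4), for $r>\rho$,
\[
\int_{|x|>r}v_n^p\le C\Big(\frac1n+\frac1{(r-\rho)^2}\Big)m^2 .
\]
Hence $v_n\to v$ in $L^p$, and
\[
I(v)=\Big(\frac12-\frac1p\Big)|v|_p^p=\lim_{n\to\infty}E_{\mu_n}(v_n)\in[b_k-\e_k,\,b_k+\e_k].
\]
In particular $v\ne0$, so $v>0$. The pair $(\lambda_k,u_k):=(0,v)$ has the required properties.

In this second case $v$ is positive and superharmonic in $\Omega$. By the maximum principle, $v(x)\ge c|x|^{2-N}$ for $|x|\ge\rho$. This
is incompatible with $v\in L^2$ when $N\le4$. So for $N\in\{3,4\}$ only the first case occurs, and the proof is complete. \qed

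\end{document}
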